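\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}\newcommand{\cD}{\mathcal D}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}\newcommand{\frD}{\mathfrak D}
\newcommand{\ov}{\overline}\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sol}{Sol}\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\bf\Large Commuting holomorphic and antiholomorphic\\[3pt]
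differential operators on a Riemann surface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small Let $L$ be a differential operator with meromorphic coefficients on a
compact Riemann surface, of any order and with any singularities. We give a
necessary and sufficient condition for $L$ and its formal adjoint to have
extensions commuting in the Nelson sense. The condition is local and algebraic.
When it holds, the extension is unique; when it fails, enlarging the Hilbert
space does not help. For the hypergeometric pair of Molchanov and Neretin this
gives an a priori proof of commutativity and corrects their description of the
set of parameters. We also diagonalize that pair for the parameters that were
missing.}

\section{Introduction}

\subsection{Spectral problem}
Let $X$ be a compact connected Riemann surface. Let $\cH$ be the Hilbert space
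of half-densities $f(z)\,|dz|$ on $X$, with $\|f\|^2=\int|f|^2dx\,dy$. We fix
an operator which in every holomorphic chart acts on $f$ by
$$
L=\sum_{k=0}^n a_k(z)\frac{\partial^k}{\partial z^k},\qquad n\ge1,
$$
with meromorphic $a_k$ and $a_n\not\equiv0$. Choose a finite set $S$ containing
the poles of the coefficients and the zeros of $a_n$. Put $\dot X=X\setminus S$,
and consider $L$ on the space $\cD(\dot X)$ of smooth compactly supported
half-densities.

The formal adjoint $L^\dagger$ has antiholomorphic coefficients and contains
only $\partial/\partial\ov z$, so $LL^\dagger=L^\dagger L$. We ask whether the
symmetric operators
\begin{equation}\label{eq:pair}
\tfrac12(L+L^\dagger),\qquad \tfrac1{2i}(L-L^\dagger)
\end{equation}
have self-adjoint extensions with commuting spectral projections. Such pairs are
the real and imaginary parts of normal extensions of $L$. Formal commutativity
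does not guarantee that they exist, see Nelson \cite{Nel} and Coddington
\cite{Cod}.

\subsection{The hypergeometric pair and other known cases}
Molchanov and Neretin \cite{MN} studied the operator
$$
\frD=z(1-z)\frac{\partial^2}{\partial z^2}
+\bigl(a+b-(2a+1)z\bigr)\frac\partial{\partial z}-a^2,\qquad a,b\in\R,
$$
in $L^2(\C,\mu_{a,b})$, where $\mu_{a,b}=|z|^{2a+2b-2}|1-z|^{2a-2b}$. The map
$f\mapsto f\mu_{a,b}^{1/2}|dz|$ puts it in our setting. Their Theorem 1.1
asserts that commuting extensions exist exactly in the square
$$
\Pi:\qquad 0<a+b<2,\quad -1<a-b<1.
$$
They deduce existence from an explicit diagonalization and note that they have
no a priori argument.

Other families have been treated by their own methods. Etingof, Frenkel and
Kazhdan \cite{EFK} constructed normal extensions of Darboux (Heun) operators,
which arise in the analytic Langlands correspondence with four marked points.
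Klyuev and Wang \cite{KW} considered that correspondence with colliding points.
Expansions in complex hypergeometric functions with additional discrete
parameters appear in the work of Antonenko, Derkachov, Valinevich \cite{ADV}
and of Belousov, Sarkissian, Spiridonov \cite{BSS}. We know of no earlier
criterion for a general $L$.

\subsection{Ends of an operator}
Let $z$ be a coordinate centered at $p\in S$. Near $p$ we write half-densities
as $u\,|dz/z|$, so $u$ is a function and the measure is
$d^\times z=|z|^{-2}dx\,dy$. Let $q$ be a polynomial without constant term in
$s^{-1}$, where $s=z^{1/r}$ and $r$ is the smallest possible for this $q$. Expand
\begin{equation}\label{eq:Lq}
L^q:=e^{-q}Le^{q}=\sum_{j\ge0}s^{j-m}Q_j(\theta),\qquad
\theta=s\frac\partial{\partial s},\qquad Q_0\ne0 .
\end{equation}
We call $(p,q)$ an {\it end} of $L$ if the polynomial $Q_0$ is not constant.
Polynomials $q$ related by $s\mapsto e^{2\pi i/r}s$ give the same end. These $q$
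are the exponential factors of the formal solutions of $Lu=0$, so there are
finitely many ends. At a regular singular point the only one is $q=0$. An end is
{\it incomplete} if $m>0$, and {\it complete} otherwise.

A polynomial $R$ is called {\it unitary} if its roots, counted with
multiplicity, can be split into singletons $\{\kappa\}$ and pairs
$\{\kappa-\tau,\kappa+\tau\}$ with
$$
2\re\kappa\in\Z,\qquad 0<\tau<\tfrac12 .
$$
Put $R_k(\theta)=R(\theta)R(\theta-1)\cdots R(\theta-k+1)$. An incomplete end is
{\it admissible} if there is a unitary $R$ such that
\begin{equation}\label{eq:adm}
Q_0=\mathrm{const}\cdot R_m,\qquad
R_{m-j}\ \text{ divides }\ Q_j\quad\text{for } 0<j<m .
\end{equation}
For $m=1$ this says only that $Q_0$ is unitary.

\begin{theorem}\label{th:main}
The following conditions are equivalent:

{\rm(i)} $L$ has a normal extension in $\cH$, i.e., the operators
\eqref{eq:pair} have commuting self-adjoint extensions;

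{\rm(ii)} $L$ has a normal extension in some Hilbert space containing $\cH$;

{\rm(iii)} every incomplete end of $L$ is admissible.
\end{theorem}

\subsection{The domain}\label{ss:domain}
At an incomplete end we consider formal series
\begin{equation}\label{eq:series}
\wh\phi=\sum_{\alpha+\ov\beta\in\Z}f_{\alpha,\beta}(t)\,s^\alpha\,\ov s^{\,-\ov\beta},
\qquad t=\ln|s|^2,
\end{equation}
with polynomial coefficients $f_{\alpha,\beta}$. The number $\alpha-\beta$ is
real and $|s^\alpha\ov s^{\,-\ov\beta}|=|s|^{\alpha-\beta}$. We call it the {\it
weight} of the term, and write $\beta\le\alpha$ if it is nonnegative. Only
finitely many terms may have weight below any given bound.

Let $\phi$ be smooth for $s\ne0$ and supported in a small disc. It {\it has the
expansion} $\wh\phi$ if, for every $\omega$, the difference between $\phi$ and
the terms of weight $\le\omega$ is $O(|s|^\omega)$ together with all derivatives
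$\theta^i\ov\theta^j$. By Borel's lemma every series is such an expansion. Put
$$
I\phi(z)=\sum_{s^r=z}e^{q(s)-\ov{q(s)}}\,\phi(s).
$$
Let $\cP$ be the span of $\cD(\dot X)$ and of the functions $I\phi$ for all
incomplete ends. Let $\ord_\alpha$ denote the order of vanishing at $\alpha$,
and set
$$
M(\alpha)=\sum_{l\ge0}\ord_{\alpha-lm}Q_0 .
$$
We define $\cS\subset\cP$ by requiring, at each incomplete end,
\begin{equation}\label{eq:bc}
\deg f_{\alpha,\beta}<M(\alpha)-M(\beta)\qquad\text{for all }\alpha,\beta .
\end{equation}
Here $\deg0=-\infty$. Nothing is added to $\cD(\dot X)$ at the complete ends.

\begin{theorem}\label{th:domain}
Let all incomplete ends be admissible.

{\rm a)} The normal extension $N$ of $L$ in $\cH$ is unique. It is the closure
of $L|_\cS$.

{\rm b)} If at each incomplete end $m=1$ and all roots of $Q_0$ lie in
$\frac12\Z+i\R$, then $\cD(\dot X)$ is a core for $N$.

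{\rm c)} If all ends are incomplete, then $N$ has discrete spectrum.
\end{theorem}

\subsection{Examples}
\begin{corollary}\label{cor:hyp}
The operator $\frD$ has a normal extension if and only if
\begin{equation}\label{eq:hyp}
a+b\in(0,2)\cup\Z\qquad\text{and}\qquad a-b\in(-1,1)\cup\Z .
\end{equation}
The extension is unique.
\end{corollary}

This set is unbounded, so the `only if' part of \cite[Theorem 1.1]{MN} is not
correct as stated. For instance, at $a=b=1$ the closure of $\frD$ is already
normal. The gap is in the logarithmic case of \cite[Subsect.~4.3]{MN}. There, for
an integer $a+b=k\ge2$, a solution behaving as $z^{1-k}+\ov z^{\,1-k}$ is
discarded as not square integrable. But $\mu_{a,b}\sim|z|^{2k-2}$, so it is
square integrable near $0$.

\begin{corollary}\label{cor:pol}
Let $V$ be a polynomial. The operator $\partial^2/\partial z^2-V(z)$ on
$\cD(\C)\subset L^2(\C)$ has a normal extension if and only if either
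$\deg V\le3$, or $\deg V=4$ and the coefficient $c$ of $z^{-1}$ in the expansion
of $\sqrt V$ at infinity satisfies $2\re c\in\Z$. In these cases its closure is
normal, and for $\deg V\ge3$ the spectrum is discrete.
\end{corollary}

\begin{corollary}\label{cor:genus}
If $L$ has only regular singularities and has a normal extension, then the genus
of $X$ is at most $1$.
\end{corollary}

\subsection{Spectral decomposition}
We keep the notation of \cite{MN}: $\Gamma^\C(x|x')=i^{x-x'}\Gamma(x)/\Gamma(1-x')$,
and ${}_2F_1^\C$ is the hypergeometric function of the complex field. Let
$\Lambda$ be the set of $\lambda=\frac12(k+i\xi)$, $k\in\Z$, $\xi\in\R$, with the
measure $d\lambda=\sum_k d\xi$. Let $\Lambda_+$ be its part $\xi>0$. Put
$$
\cK(z,\lambda)=\frac1{\Gamma^\C(a+b|a+b)}\,{}_2F_1^\C\!\left[\begin{matrix}
a+\lambda|a-\ov\lambda,\ a-\lambda|a+\ov\lambda\\ a+b|a+b\end{matrix};z\right],
$$
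understood by continuity when $a+b\in\Z$.

\begin{theorem}\label{th:planch}
Let $(a,b)$ satisfy \eqref{eq:hyp} and not lie in $\Pi\setminus[0,1]^2$. Then
the transform $f\mapsto\int f(z)\ov{\cK(z,\lambda)}\,\mu_{a,b}\,dx\,dy$ extends
to a unitary operator
$$
L^2(\C,\mu_{a,b})\to L^2\Bigl(\Lambda_+,\ \pi^{-2}\bigl|\lambda\,
\Gamma^\C(a-\lambda|a+\ov\lambda)\,\Gamma^\C(b+\lambda|b-\ov\lambda)\bigr|^2d\lambda\Bigr).
$$
It takes the normal extension of $\frD$ to multiplication by $-\lambda^2$.
\end{theorem}

Inside $\Pi$ this is \cite[Theorem 1.3]{MN}, up to a constant factor in the
density and the sign of the eigenvalue, both of which we recompute. The excluded
set $\Pi\setminus[0,1]^2$, where an eigenvalue appears, is covered by
\cite[Theorem 1.4]{MN}.

\subsection{The structure of the proofs}
Section \ref{s:prelim} computes the Green form on $\cP$. Section \ref{s:nec}
proves necessity and uniqueness. The idea is that a formal solution of
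$L^k\Phi=0$, multiplied by a high power of $\ov s$, is a smooth vector of every
normal extension. So all powers of $L^\dagger$ must keep it in $L^2$, and this
forces \eqref{eq:adm}. Section \ref{s:max} shows that the maximal domain of $L$
differs from the minimal one only by elements of $\cP$. Existence follows in
Section \ref{s:exist}, and the examples are treated in Section \ref{s:ex}.

Two standard tools are borrowed: the formal theory of singular points
\cite[Ch.~3]{PS}, and Kondrat'ev's method of expansions at a conical point
\cite{Kon}. Describing closed extensions by a Green form on such expansions is
also standard for cone operators, see \cite{GM}.

\subsection{Final remarks}
The roots of a unitary polynomial of degree $d$ are the parameters of a generic
irreducible unitary representation of $\mathrm{GL}(d,\C)$, cf.\ \cite{Vog}. The
pairs correspond to complementary series. This explains the name and is not used
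below. We do not consider several variables or the difference operators of
\cite{MN}.

\section{Preliminaries. Expansions and the Green form}\label{s:prelim}

Here we restate admissibility in terms of $M$ and evaluate the boundary terms of
integration by parts.

\subsection{The function $M$}
\begin{lemma}\label{l:M}
An incomplete end is admissible if and only if
\begin{gather}
M(\beta)\le M(\alpha)\qquad\text{whenever }\alpha+\ov\beta\in\Z,\ \beta\le\alpha;
\label{eq:A1}\\
\ord_\alpha Q_j\ge M(\alpha)-M(\alpha+j-m)\qquad\text{for all }\alpha,\ j.
\label{eq:A2}
\end{gather}
\end{lemma}

\begin{proof}
Enumerate $(\alpha+\Z)\cup(-\ov\alpha+\Z)$ as an increasing sequence $\alpha_i$.
Condition \eqref{eq:A1} says that all $c_i=M(\alpha_i)-M(\alpha_{i-1})$ are
nonnegative. Put $\nu(\alpha)=M(\alpha)-M(\alpha-1)$. Then $\nu(\alpha_i)=c_i$ if
$2\re\alpha\in\Z$, and $\nu(\alpha_i)=c_i+c_{i-1}$ otherwise.

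Assume \eqref{eq:A1}. Then $\nu\ge0$ and
$\ord_\alpha Q_0=\nu(\alpha)+\dots+\nu(\alpha-m+1)$. Hence
$Q_0=\mathrm{const}\cdot R_m$, where $R$ has roots with multiplicities $\nu$. If
$2\re\alpha\notin\Z$, the roots in our sequence split into $c_i$ copies of each
pair $\{\alpha_i,\alpha_{i+1}\}$. Such pairs of neighbors are exactly the pairs
$\kappa\pm\tau$, so $R$ is unitary.

Conversely, let $Q_0=\mathrm{const}\cdot R_m$ with unitary $R$. Then $M(\alpha)$
counts the roots of $R$ among $\alpha,\alpha-1,\dots$. Each singleton and each
pair contributes to $M(\alpha_i)$ a nondecreasing function of $i$, which gives
\eqref{eq:A1}. Finally, $M(\alpha)-M(\alpha-k)$ equals $\ord_\alpha R_k$ for
$k\ge1$ and is nonpositive for $k\le0$. So \eqref{eq:A2} is the divisibility in
\eqref{eq:adm}.
\end{proof}

We have $LI\phi=IL^q\phi$ and $L^\dagger I\phi=I(L^q)^\dagger\phi$. The summand
$L_j=s^{j-m}Q_j(\theta)$ and its adjoint act on a term of \eqref{eq:series} with
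indices $(\alpha,\beta)$ and coefficient $f$ by
\begin{equation}\label{eq:act}
\begin{aligned}
L_j&:\ (\alpha,\beta;f)\mapsto\bigl(\alpha+j-m,\ \beta;\ Q_j(\alpha+\partial_t)f\bigr),\\
L_j^\dagger&:\ (\alpha,\beta;f)\mapsto
\bigl(\alpha,\ \beta+m-j;\ \ov Q_j(\ov\beta+m-j-\partial_t)f\bigr).
\end{aligned}
\end{equation}
A nonzero operator $Q(\alpha+\partial_t)$ is surjective on $\C[t]$. It kills the
polynomials of degree $<\ord_\alpha Q$ and lowers the degree of all others by
exactly $\ord_\alpha Q$.

\subsection{The Green form}
Let $D_{\min}(L)$ be the domain of the closure of $L$, and let
$D_{\max}(L)=\{u\in\cH:Lu\in\cH\}$, with $Lu$ taken as a distribution on
$\dot X$. Since $L$ is elliptic, $D_{\max}(L)\subset H^n_{\rm loc}(\dot X)$. Put
$$
\{u,v\}=\la Lu,v\ra-\la u,L^\dagger v\ra,\qquad
u\in D_{\max}(L),\ v\in D_{\max}(L^\dagger).
$$
Then $u\in D_{\min}(L)$ if and only if $\{u,v\}=0$ for all $v$.

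Define the holomorphic operator $L^t$ by $L^t\ov v=\ov{L^\dagger v}$. Near $p$ we
have $\theta^t=-\theta$. There is a unique bilinear expression $[u,h]$ in
$\theta^iu$, $\theta^jh$, $i+j<n$, such that $\theta[u,h]=hLu-uL^th$. Let
$\chi_\eps=\chi(|s|/\eps)$, where $\chi$ is smooth, $0$ on $[0,1]$ and $1$ on
$[2,\infty)$. Then $\{u,v\}$ is a sum over $p\in S$ of nonzero multiples of
\begin{equation}\label{eq:lim}
\lim_{\eps\to0}\int(\theta\chi_\eps)\,[u,\ov v]\,d^\times s .
\end{equation}
For polynomials $f,h$ in $t$ we set
\begin{equation}\label{eq:br}
[f,h]_{j,\alpha}=\sum_{k,l\ge0}(-1)^lb_{k+l+1}f^{(k)}h^{(l)},
\qquad\text{where } Q_j(\alpha+x)=\sum b_kx^k .
\end{equation}

\begin{lemma}\label{l:green}
{\rm a)} A function $u\in\cP$ lies in $\cH$ if and only if all terms of its
expansions have positive weight.

{\rm b)} If at each end all weights exceed $m$, then $u\in D_{\min}(L)$.

{\rm c)} Let $u\in\cP\cap D_{\max}(L)$ and $v\in\cP\cap D_{\max}(L^\dagger)$ have
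coefficients $f_{\alpha,\beta}$ and $g_{\alpha,\beta}$. Then $\{u,v\}$ is a sum
over the incomplete ends of nonzero multiples of
\begin{equation}\label{eq:G}
\sum_{j\ge0}\ \sum_{\alpha,\beta}\
\bigl[f_{\alpha,\beta},\,\ov{g_{\beta,\alpha+j-m}}\bigr]_{j,\alpha}\Big|_{t=0}.
\end{equation}
\end{lemma}

\begin{proof}
Pass to a common ramified coordinate. A product of summands with different
exponentials has the form $e^{g-\ov g}\psi$, where $g$ has a pole and $\psi$ has
an expansion. Integrate by parts using
$e^{g-\ov g}=(\theta g)^{-1}\theta e^{g-\ov g}$. Each step gains at least a
factor $s$. So $\int\chi_\eps e^{g-\ov g}\psi\,d^\times s$ has a finite limit and
$\int(\theta\chi_\eps)e^{g-\ov g}\psi\,d^\times s\to0$. Thus different
exponentials do not interact, and we may replace $L,u,v$ by $L^q,\phi,\psi$.

Now a) is clear. For b), note that $\|[L^q,\chi_\eps]\phi\|\to0$.

For c), take the operator $L_j$, the term $(\alpha,\beta)$ of $\wh\phi$ and the
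term $(\alpha',\beta')$ of $\wh\psi$. They contribute to $[\phi,\ov\psi]$ a
polynomial in $t$ times
$s^{\alpha+j-m-\beta'}\,\ov s^{\,\ov{\alpha'}-\ov\beta}$. Hence the integral in
\eqref{eq:lim} is $o(1)$ plus a finite sum $\sum_c\eps^cp_c(\ln\eps)$ with
polynomials $p_c$. Since it has a limit, $p_0$ is constant and equals this limit.
Only triples for which both exponents vanish contribute to $p_0$. For them the
polynomial in $t$ is \eqref{eq:br}.
\end{proof}

\begin{lemma}\label{l:sym}
At an admissible end, a series satisfying \eqref{eq:bc} has only positive
weights, condition \eqref{eq:bc} is preserved by $L^q$ and $(L^q)^\dagger$, and
\eqref{eq:G} vanishes for two such series.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:A1}, and the second from \eqref{eq:act}
and \eqref{eq:A2}. In a summand of \eqref{eq:G} the sum of the two degrees is at
most $M(\alpha)-M(\alpha+j-m)-2\le\ord_\alpha Q_j-2$. So every term of
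\eqref{eq:br} is zero.
\end{proof}

The next lemma is a converse for the lowest terms.

\begin{lemma}\label{l:ann}
Fix an incomplete end satisfying \eqref{eq:A1} and a pair $(\alpha,\beta)$ with
$0<\alpha-\beta\le m$. Let $u\in\cP\cap D_{\max}(L)$ have no terms of weight
$<\alpha-\beta$ at this end. Suppose that for each polynomial $g\ne0$ of degree
$<M(\beta)-M(\alpha-m)$ there is $v=I\psi\in D_{\max}(L^\dagger)$ with
$\{u,v\}=0$, such that $\wh\psi$ is the term $(\beta,\alpha-m;g)$ plus terms of
greater weight. Then $\deg f_{\alpha,\beta}<M(\alpha)-M(\beta)$.
\end{lemma}

\begin{proof}
Put $f=f_{\alpha,\beta}$ and $k=\ord_\alpha Q_0=M(\alpha)-M(\alpha-m)$. The term
$(\alpha-m,\beta)$ of $Lu$ has weight $\le0$. Hence $Q_0(\alpha+\partial_t)f=0$
and $\deg f<k$. If $\deg f\ge M(\alpha)-M(\beta)$, we may take
$g=t^{k-1-\deg f}$. Comparing weights, we see that \eqref{eq:G} has the single
summand $[f,g]_{0,\alpha}$. It is a nonzero multiple of $b_k\ne0$, a
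contradiction.
\end{proof}

\section{Nonexistence and uniqueness of normal extensions}\label{s:nec}

Here we prove (ii)$\Rightarrow$(iii), and show that a normal extension in $\cH$
must extend $L|_\cS$.

\subsection{A supply of smooth vectors}\label{ss:supply}
Let $N\supset L$ be normal in $\wt\cH\supset\cH$, and let $\Pr$ be the orthogonal
projection onto $\cH$. For $u\in\cD(\dot X)$ we have $\Pr N^*u=L^\dagger u$ and
$\|N^*u\|=\|Lu\|=\|L^\dagger u\|$, so $N^*u=L^\dagger u$. By duality,
\begin{equation}\label{eq:pr}
\Pr Nx=L\Pr x,\qquad \Pr N^*x=L^\dagger\Pr x\qquad\text{for }x\in D(N).
\end{equation}
The space $D^\infty=\bigcap_k D(N^k)$ is invariant under $N$ and $N^*$.

Fix an incomplete end. A {\it root series} is a formal series
$$
\Phi=\sum_{i\ge0}s^{\alpha+i}f_i(t)
$$
with polynomial $f_i$ such that $(L^q)^k\Phi=0$ for some $k$. The leading part of
$(L^q)^k$ is $s^{-km}\prod_{l<k}Q_0(\theta-lm)$, and for large $k$ this product
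has order $M(\alpha)$ at $\alpha$. So every $f_0$ of degree $<M(\alpha)$ starts a
root series: the remaining $f_i$ are found one after another.

Take a root series $\Phi$, a number $\beta\in-\ov\alpha+\Z$, and a large integer
$l$, so that in particular $M(\beta-lm)=0$. Put
$$
x=I\phi,\qquad \wh\phi=\Phi\cdot\ov s^{\,-\ov\beta+lm},\qquad
u_{\Phi,\beta}=(L^\dagger)^lx .
$$
Only finitely many of the functions $L^ix$ have a nonzero expansion. For large
$l$ all their weights exceed $m$. By Lemma \ref{l:green}.b, $x\in D^\infty$ and
$N^ix=L^ix$. By \eqref{eq:pr}, all $L^i(L^\dagger)^{i'}x$ lie in $\cH$, and
$u_{\Phi,\beta}=\Pr (N^*)^lx$.

By \eqref{eq:act}, the terms of $u_{\Phi,\beta}$ have indices
$(\alpha+i,\beta-j)$ with $i,j\ge0$. The coefficient at $(\alpha+i,\beta)$ is
$$
T_\beta f_i,\qquad T_\beta=\prod_{k<l}\ov Q_0(\ov\beta-km-\partial_t).
$$
The operator $T_\beta$ is surjective and lowers degrees by $M(\beta)$. Hence:

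\smallskip
$(*)$ {\it Any nonzero term $(\alpha,\beta;f)$ with $\deg f<M(\alpha)-M(\beta)$ is
the only term of lowest weight of some $u_{\Phi,\beta}$.}

\subsection{Necessity of the conditions}\label{ss:nec}
{\it Step} 1. Terms of $u_{\Phi,\beta}$ of weight $\le0$ must vanish. Therefore
\begin{equation}\label{eq:step1}
\deg f_i<M(\beta)\qquad\text{if }\beta\ge\alpha+i .
\end{equation}
Taking $i=0$ and $\deg f_0=M(\alpha)-1$, we get $M(\alpha)\le M(\beta)$ for
$\beta\ge\alpha$. This is \eqref{eq:A1}.

\smallskip
{\it Step} 2. We claim that every root series satisfies
\begin{equation}\label{eq:step2}
\deg f_i<M(\alpha+i).
\end{equation}
Put $\gamma=\alpha+i$. If $2\re\alpha\in\Z$, take $\beta=\gamma$ in
\eqref{eq:step1}.

Let $2\re\alpha\notin\Z$. In the expansions of all $L^k(L^\dagger)^{k'}x$ the
first indices lie in $\alpha+\Z$, and the second in the different class
$-\ov\alpha+\Z$. So the sum \eqref{eq:G} is empty for any two of these
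functions, and we may integrate by parts:
$$
\|\Pr(N^*)^lx\|=\|(L^\dagger)^lx\|=\|L^lx\|=\|N^lx\|=\|(N^*)^lx\| .
$$
Thus $u_{\Phi,\beta}=(N^*)^lx$ belongs to $D^\infty\cap\cH$. The same holds for
root series with exponents in $-\ov\alpha+\Z$. By \eqref{eq:pr}, the Green form
vanishes on $D^\infty\cap\cH$.

Choose $\beta$ with $0<\gamma-\beta<1$. The weights of $u_{\Phi,\beta}$ are
positive and congruent to $\gamma-\beta$ modulo $1$, so none is smaller than
$\gamma-\beta$. Apply Lemma \ref{l:ann} to the pair $(\gamma,\beta)$, taking the
functions $v$ from $(*)$. We get $\deg T_\beta f_i<M(\gamma)-M(\beta)$. Since
$M(\beta)\le M(\gamma)$, this implies \eqref{eq:step2}.

\smallskip
{\it Step} 3. Let $\deg f=M(\alpha)-1\ge0$. Using \eqref{eq:step2} repeatedly,
write $s^\alpha f=\Phi_0+\Phi_1+\cdots$, where $\Phi_i$ is a root series starting
at $s^{\alpha+i}$. Each $L^q\Phi_i$ is again a root series. So, by
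\eqref{eq:step2}, the coefficient of $s^{\alpha+j-m}$ in $L^q(s^\alpha f)$ has
degree $<M(\alpha+j-m)$. This coefficient is $Q_j(\alpha+\partial_t)f$, and
\eqref{eq:A2} follows. For $M(\alpha)=0$ condition \eqref{eq:A2} is trivial. By
Lemma \ref{l:M} the end is admissible.

\subsection{Uniqueness}\label{ss:uniq}
Now let $\wt\cH=\cH$. Then every $u_{\Phi,\beta}$ lies in $D(N)$. The expansion
of $x$ satisfies \eqref{eq:bc} by \eqref{eq:step2}, so $u_{\Phi,\beta}\in\cS$ by
Lemma \ref{l:sym}. By $(*)$, an element of $\cS$ is a finite sum of functions
$u_{\Phi,\beta}$ and a function whose weights exceed $m$ at each end. Hence
$\cS\subset D(N)$, and $N\supset L|_\cS$ by \eqref{eq:pr}.

\section{The maximal domain}\label{s:max}

Here we prove the following statement. It does not assume admissibility.

\begin{proposition}\label{p:max}
{\rm a)} $D_{\max}(L)=D_{\min}(L)+\bigl(\cP\cap D_{\max}(L)\bigr)$.

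{\rm b)} If all ends over $p$ are incomplete, then restriction to a small
neighborhood of $p$ is a compact operator from $D_{\max}(L)$, with the graph
norm, to $L^2$.
\end{proposition}

\subsection{Clusters of exponential factors}
Fix $p\in S$. In this section $s=z^{1/r}$ with one sufficiently divisible $r$,
and \eqref{eq:Lq} is written in this coordinate. This does not change the sign of
$m$. Let $\cO=\C[[s]]$, and let $\val$ be the order in $s$.

We use the Hukuhara--Turrittin--Levelt theorem, see \cite[Ch.~3]{PS}. An operator
of order $n$ in $\C((s))[\theta]$ has $n$ formal solutions
$e^{q}\sum_{i\ge0}s^{\alpha+i}f_i(\ln s)$ with invertible Wronskian. Here $q$ is
a polynomial in a negative fractional power of $s$, and the $f_i$ are polynomials
of bounded degree. A given $q$ occurs exactly when the polynomial $Q_0$ of the
operator conjugated by $e^q$ is not constant. We call these $q$ the {\it factors}
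of the operator. For $L$ we take $r$ such that all factors are polynomials in
$s^{-1}$.

For a factor $q$ write $L^q=\sum c_k(s)\theta^k$ and put
$$
\sigma=\max\Bigl(0,\ \min_{k\ge1}\frac{\val c_k}k\Bigr),\qquad
m_+=\max(m,0),\qquad \eta=s^\sigma\theta,\qquad \cA=\cO[\eta].
$$
Enlarging $r$, we make all $\sigma$ integers. If $m\ge0$ then $\sigma=0$, and if
$m<0$ then $\sigma>0$. In both cases
$$
s^{m_+}L^q\in P(\eta)+s\cA
$$
for a polynomial $P$ of some degree $d\ge1$. Note that $s\cA$ is a two-sided
ideal of $\cA$.

The {\it cluster} $\Delta$ of $q$ is the set of factors $\wt q$ with
$\val(\wt q-q)\ge-\sigma$. Conjugation by $e^{\wt q-q}$ adds an element of $\cO$
to $\eta$, so $\wt q$ has the same $\sigma$ as $q$. Therefore the clusters
partition the factors. We choose one $q$ in each. A factor with $m>0$ forms a
cluster by itself, which we call incomplete.

There are factorizations
\begin{equation}\label{eq:fact}
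s^{m_+}L^q=FB=\wt B\wt F,\qquad B,\wt B\in1+s\cA,
\end{equation}
where $F$ and $\wt F$ have the form $P(\eta)+\sum_{i\ge1}s^iF_i(\eta)$ with
$\deg F_i<d$, and $B$, $\wt B$ have order $n-d$. Indeed, the coefficients of
$s^i$ are found successively by Euclidean division by $P$ or by a shift of $P$.

\subsection{Splitting of the boundary form}
Let $\Sol_\Delta$ be the span of the formal solutions of $L$ with factors in
$\Delta$. Every factor $g$ of $F$ or $\wt F$ has $\val g\ge-\sigma$, since
otherwise the term $(s^\sigma\theta g)^d$ dominates after conjugation by $e^g$.
Every factor $g$ of $B$ or $\wt B$ has $\val g<-\sigma$, since otherwise the
conjugated operator is still $1$ modulo $s$. Differential operators do not change
the factor of a formal expression. So \eqref{eq:fact} gives
\begin{equation}\label{eq:sol}
e^{-q}\Sol_\Delta=\ker\wt F,\qquad
B\,e^{-q}\Sol_{\Delta'}=0\quad\text{for }\Delta'\ne\Delta .
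\end{equation}
In particular the numbers $d$ add up to $n$. Define the vector
$$
y_\Delta(u)=\bigl(\eta^iB\,e^{-q}u\bigr)_{0\le i<d}.
$$
Apart from the factor $e^{-q}$, its entries are linear forms in
$u,\dots,\theta^{n-1}u$ over $\C((s))$.

The $\cO$-module $\cA/\cA\wt F$ is free with basis $1,\dots,\eta^{d-1}$. The
elements $\eta^iB$, $i<d$, agree with this basis modulo $s$, so they also form a
basis. Thus on $\Sol_\Delta$ every $\eta^ke^{-q}u$ is an $\cO$-linear combination
of the entries of $y_\Delta(u)$. Together with \eqref{eq:sol}, this shows that
the $y_\Delta$ are coordinates on the space of jets $(u,\dots,\theta^{n-1}u)$.

The operator $L^t$ has the factors $-q$, with the same $m$, $\sigma$, $d$. Denote
its coordinates by $y'_\Delta$.

\begin{lemma}\label{l:split}
There are matrices $C_\Delta$ and row vectors $c_\Delta$ over $\cO$ such that,
identically in the jets of $u$ and $h$,
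\begin{equation}\label{eq:split}
[u,h]=\sum_\Delta s^{\sigma-m_+}\,y_\Delta(u)^{\top}C_\Delta\,y'_\Delta(h),
\qquad u=\sum_\Delta e^{q}\,c_\Delta\,y_\Delta(u).
\end{equation}
\end{lemma}

\begin{proof}
The Wronskians are invertible, so it suffices to check the identities on formal
solutions. The second one is then clear. For solutions of $L$ and $L^t$ the
expression $[u,h]$ is constant. If they belong to different clusters, it involves
only nontrivial exponentials and must vanish. Let them belong to the same
cluster. We have $h\,\eta u-u\,\eta^th=\theta(s^\sigma uh)$ and
$L^q\in s^{-m_+}\cA$. Hence $[u,h]$ is $s^{\sigma-m_+}$ times an $\cO$-bilinear
form in $\eta^ke^{-q}u$ and $\eta^le^{q}h$. These are $\cO$-combinations of the
entries of $y_\Delta(u)$ and $y'_\Delta(h)$.
\end{proof}

\subsection{Estimates}
Lift $u\in D_{\max}(L)$ and $v\in D_{\max}(L^\dagger)$ to the punctured $s$-disc,
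and put $h=\ov v$. Below $L^2$ means $L^2(d^\times s)$ near $s=0$. All discs are
taken in the coordinate $\ln s$.

\smallskip
{\it Step} 1. {\it Truncation.} Take discs of radius $|s|^{K_1}$ with $K_1$ large,
rescale them to unit size, and divide $L$ by its leading coefficient. We obtain
uniformly elliptic operators with uniformly bounded smooth coefficients. Interior
estimates give $\theta^ju\in|s|^{-K_0}L^2$ for $j\le n$, where $K_0$ depends only
on $L$. The same holds for $h$.

We now cut off the series $F$, $B$, $C_\Delta$, $c_\Delta$, and their analogs for
$L^t$, at a very high power of $s$. Then \eqref{eq:fact} and \eqref{eq:split}
hold for $u$ and $h$ with errors in $|s|^KL^2$ (in $|s|^KL^1$ for the bilinear
identity), where $K$ is as large as we wish. We also replace $e^{\pm q}$ by the
unimodular functions $e^{\pm(q-\ov q)}$. This is harmless, because antiholomorphic
functions commute with $\theta$.

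\smallskip
{\it Step} 2. {\it All clusters.} Put $w=B(e^{\ov q-q}u)$. By \eqref{eq:fact},
$Fw\in|s|^{m_+}L^2$. Rescale discs of radius $|s|^\sigma$ to the unit disc $U$.
Then $F$ is uniformly elliptic of order $d$, and the coefficients of $F$ and $B$
are bounded with all derivatives. Therefore
$$
\|w\|_{H^d(U)}\le C\bigl(\|Fw\|_{L^2(2U)}+\|w\|_{H^{-n}(2U)}\bigr)
\le C'\bigl(\|Fw\|_{L^2(2U)}+\|u\|_{L^2(2U)}\bigr).
$$
Summing over a cover of bounded multiplicity, we get $\eta^iw\in L^2$ for
$i\le d$. Thus $y_\Delta(u)\in L^2$, and likewise $y'_\Delta(h)\in L^2$.

\smallskip
{\it Step} 3. {\it Incomplete clusters.} Here $\eta=\theta$ and $m>0$. Let
$\Omega$ be the discrete set of numbers $\pm2\re\rho+k$, where $P(\rho)=0$ and
$k\in\Z$. Fix $0<\delta<m/2$ such that $\Omega$ meets neither $(0,\delta]$ nor
$[m-\delta,m)$. We claim that
\begin{equation}\label{eq:kon}
w=w^\sharp+w^\flat,\qquad \theta^iw^\flat\in|s|^{m-\delta}L^2\quad(i\le d),
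\end{equation}
where $w^\sharp$ is a finite sum \eqref{eq:series} with weights in
$\Omega\cap(0,m)$.

This is Kondrat'ev's argument. Cut $w$ off to a small disc and apply the Mellin
transform on $\C^\times$. It turns $P(\theta)$ into multiplication by $P(\alpha)$.
On the characters $s^\alpha\ov s^{\,-\ov\beta}$ of a fixed weight
$\omega\notin\Omega$ we have $|P(\alpha)|\ge c(1+|\alpha|)^d$. So if
$P(\theta)w\in|s|^\omega L^2$, we can shift the contour to the weight $\omega$,
crossing finitely many poles. Then $w$ is a finite sum \eqref{eq:series} plus a
remainder whose derivatives $\theta^i$, $i\le d$, lie in $|s|^\omega L^2$. Finite
sums \eqref{eq:series} in $P(\theta)w$ can be removed beforehand by
\eqref{eq:act}. Now $P(\theta)w=Fw-(F-P(\theta))w$, and the coefficients of
$F-P(\theta)$ are $O(s)$. So each application improves the weight of the
remainder by almost $1$, until $m-\delta$ is reached. The weights of $w^\sharp$
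are positive since $w\in L^2$. This proves \eqref{eq:kon}.

The same argument applies to $h$. In particular, for an incomplete cluster,
\begin{equation}\label{eq:delta}
y_\Delta(u),\ y'_\Delta(h)\in|s|^\delta L^2 .
\end{equation}

\subsection{End of the proof of Proposition \ref{p:max}}
a) For an incomplete cluster $\Delta$ we have $Fw^\sharp\in|s|^{m-\delta}L^2$. So
$Fw^\sharp$ has no terms of weight $<m$. Adding to $w^\sharp$ terms of weight
$\ge m$, we obtain a formal series $\wh w$ annihilated by the untruncated $F$.
The untruncated $B$ is invertible on formal series, because $B-1$ raises weights.
The series $\wh\phi=B^{-1}\wh w$ has positive weights and $L^q\wh\phi=0$. It is a
finite sum of formal solutions of $L^q$, with $t$ in place of $\ln s$, multiplied
by powers of $\ov s$.

Let $\phi$ have this expansion. By \eqref{eq:sol}, the vectors
$y_{\Delta'}(e^{q-\ov q}\phi)$ with $\Delta'\ne\Delta$ are $O(|s|^K)$. Let
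$u^\sharp$ be the sum of the functions $e^{q-\ov q}\phi$ over the incomplete
clusters. Then $y_\Delta(u-u^\sharp)$ lies in $|s|^{m-\delta}L^2$ for the
incomplete clusters and in $L^2$ for the others. By \eqref{eq:split},
\eqref{eq:delta} and Step 2,
$$
[u-u^\sharp,\ov v]\in L^1 .
$$
Hence the limit \eqref{eq:lim} for $u-u^\sharp$ and $v$ is zero.

Since $v$ is lifted from the $z$-disc, this remains true after averaging
$u^\sharp$ over the rotations $s\mapsto e^{2\pi ik/r}s$. The average belongs to
$\cP\cap D_{\max}(L)$ and does not depend on $v$. Subtracting these averages for
all $p\in S$, we get a function whose Green form with every $v$ vanishes. It lies
in $D_{\min}(L)$.

b) By \eqref{eq:split} and \eqref{eq:delta}, $u\in|s|^\delta L^2$ near $p$. The
resulting map $D_{\max}(L)\to|s|^\delta L^2$ is bounded by the closed graph
theorem. Away from $p$ we apply Rellich's theorem.\hfill$\square$

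\section{Existence of the normal extension}\label{s:exist}

Here we complete the proofs of Theorems \ref{th:main} and \ref{th:domain}.

\subsection{Normality}
Let all incomplete ends be admissible. By Lemmas \ref{l:green} and \ref{l:sym},
the space $\cS\subset\cH$ is invariant under $L$ and $L^\dagger$, and these
operators are adjoint to each other on it. Since they commute,
\begin{equation}\label{eq:norm}
\|Lu\|=\|L^\dagger u\|\qquad\text{for }u\in\cS .
\end{equation}
Let $N$ be the closure of $L|_\cS$. Then $N\subset(L^\dagger|_\cS)^*$. We prove
the opposite inclusion.

Let $u\in D_{\max}(L)$ and $\{u,\cS\}=0$. By Proposition \ref{p:max}.a we may
assume that $u\in\cP$. Suppose that at some end the lowest weight of $u$ is at
most $m$. By Lemma \ref{l:ann}, with $v\in\cS$, the terms of this weight satisfy
\eqref{eq:bc}. We remove them by subtracting an element of $\cS$, which preserves
the assumptions on $u$. After finitely many steps all weights exceed $m$, and
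the rest lies in $D_{\min}(L)$. So $u\in D(N)$.

Thus $N^*$ is the closure of $L^\dagger|_\cS$. By \eqref{eq:norm}, $D(N)=D(N^*)$
and $\|Nu\|=\|N^*u\|$, that is, $N$ is normal. This proves
(iii)$\Rightarrow$(i). The implication (i)$\Rightarrow$(ii) is trivial, so
Theorem \ref{th:main} is proved.

\subsection{Proof of Theorem \ref{th:domain}}
a) By Subsect.\ \ref{ss:uniq}, every normal extension in $\cH$ contains $N$. A
normal operator has no proper normal extension in the same space.

b) All weights of $u\in\cS$ are now integers, hence at least $m=1$. So
\eqref{eq:G} is empty for every $v\in\cP\cap D_{\max}(L^\dagger)$. Apply
Proposition \ref{p:max}.a to $L^t$ and take complex conjugates. We find that such
$v$, together with $D_{\min}(L^\dagger)$, span $D_{\max}(L^\dagger)$. Hence
$u\in D_{\min}(L)$.

c) By Proposition \ref{p:max}.b, the embedding $D(N)\to\cH$ is compact.
\hfill$\square$

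\section{Examples. The hypergeometric transform}\label{s:ex}

Here we compute the ends in the three corollaries and prove Theorem
\ref{th:planch}.

\subsection{Proofs of the corollaries}
The operator $\frD$ has regular singularities. At $0$ and $1$ we have $m=1$, and
the roots of $Q_0$ are, respectively,
\begin{equation}\label{eq:roots}
\tfrac12\pm\tfrac12(a+b-1),\qquad \tfrac12\pm\tfrac12(a-b).
\end{equation}
At $\infty$ we have $m=0$. For real $\nu$, a polynomial with the roots
$\frac12\pm\frac\nu2$ is unitary exactly when $\nu\in\Z$ or $|\nu|<1$. This gives
Corollary \ref{cor:hyp}.

Consider $\partial^2/\partial z^2-V$ with $k=\deg V\ge1$. The derivative of a
factor $q$ is the part of $\pm\sqrt V$ with exponents $>-1$. We find
$\deg Q_0=1$, with $m=k/2-1$ for even $k$ and $m=k-2$ for odd $k$. So for $k\le2$
the ends are complete, as they are for constant $V$. For $k\ge5$ we have $m\ge2$,
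and a linear $Q_0$ cannot have the form $R_m$. For $k=3,4$ we have $m=1$. The
formal solutions behave as $e^qz^{1/2-k/4\pm c}\,|dz/z|$, with $c=0$ for $k=3$.
Hence the root of $Q_0$ is $\frac12$ for $k=3$, and $\frac12\mp c$ for $k=4$. This
gives Corollary \ref{cor:pol}.

At a regular singular point $\deg Q_0=n$, and $a_n$ vanishes to order $n-m$.
Admissibility forces a positive $m$ to divide $n$. So $a_n$ is a nonzero
holomorphic section of the $n$-th power of the tangent bundle of $X$. This gives
Corollary \ref{cor:genus}.

\subsection{The spectrum}
Let $(a,b)$ be as in Theorem \ref{th:planch}. We pass from $f$ to
$u=|z|\mu_{a,b}^{1/2}f\in L^2(\C,d^\times z)$ and put $\theta=z\,\partial/\partial z$.
Then $\frD$ becomes an operator $L$ with $L=-\theta^2+O(1/z)$ at infinity. Let
$N$ be its normal extension. Locally, every solution of
\begin{equation}\label{eq:sys}
L\psi=-\lambda^2\psi,\qquad L^\dagger\psi=-\ov\lambda^{\,2}\psi
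\end{equation}
has the form $\phi_1(z)\psi_1(\ov z)+\phi_2(z)\psi_2(\ov z)$. Here $\phi_1,\phi_2$
are a basis of holomorphic solutions of the first equation, and $\psi_1,\psi_2$
are antiholomorphic solutions of the second, see \cite[Proposition 3.8]{MN}.

\smallskip
{\it There are no eigenvalues.} Let $\psi\ne0$ be an eigenfunction, with
$\re\lambda\ge0$. Choose $\phi_1\sim z^{-\lambda}$ and $\phi_2\sim z^{\lambda}$ at
infinity ($\phi_2\sim\ln z$ if $\lambda=0$). If $\psi_2\ne0$, the expansion of
$\psi$ contains $z^\lambda\ov z^{\,\pm\ov\lambda}$ times a nonzero polynomial in
the logarithms, so $\psi\notin L^2$. Hence $\psi=\phi_1\psi_1$.

Since $\psi$ is single-valued, the monodromy multiplies $\phi_1$ and $\psi_1$ by
constants. So each is a polynomial times powers of $z$ and $1-z$, or the conjugate
of such a function. Let $\omega_0,\omega_1>0$ be the lowest weights of $\psi$ at
$0$ and $1$. Square integrability at infinity requires $\omega_0+\omega_1<1$. By
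\eqref{eq:roots} this forces $\omega_0=1-|a+b-1|$ and $\omega_1=1-|a-b|$. Then
$(a,b)\in\Pi\setminus[0,1]^2$, which is excluded.

\smallskip
{\it The spectrum lies in $\Sigma=\{-\lambda^2:\lambda\in\Lambda\}$.} Let $\zeta$
be a point of the spectrum. There are unit vectors $u_k$, tending weakly to zero,
with $(N-\zeta)u_k\to0$. By Proposition \ref{p:max}.b they tend to zero in $L^2$
on bounded sets. By ellipticity they tend to zero in $H^1$ on compact subsets of
$\C\setminus\{0,1\}$. So we may assume that they are supported in $|z|>T$ for any
given $T$, and then they lie in the space $H^2$ of the cylinder $\C^\times$. But
if $\zeta\notin\Sigma$, the Mellin transform gives
$\|(\theta^2+\zeta)u\|\ge c\|u\|_{H^2}$. For large $T$ the same bound, with $c/2$,
holds for $L-\zeta$, a contradiction.

\subsection{The Plancherel measure}
Let $\lambda\in\Lambda_+$ and $e_\lambda(z)=z^\lambda\ov z^{\,-\ov\lambda}$. By
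\cite[Theorem 3.9.c]{MN}, as $z\to\infty$,
\begin{gather*}
|z|\mu_{a,b}^{1/2}\,\cK(z,\lambda)
=A(\lambda)e_{-\lambda}(-z)+A(-\lambda)e_\lambda(-z)+O(|z|^{-1}),\\
A(\lambda)=\frac{\Gamma^\C(-2\lambda|2\ov\lambda)}
{\Gamma^\C(a-\lambda|a+\ov\lambda)\,\Gamma^\C(b-\lambda|b+\ov\lambda)},
\end{gather*}
locally uniformly in $\lambda$. The full expansion given there is analytic in
$a$, $b$. So for all real $a$, $b$ it continues to a single-valued solution of
\eqref{eq:sys}. The reflection formula for $\Gamma$ gives
\begin{equation}\label{eq:A}
|A(\pm\lambda)|^{-1}=2\bigl|\lambda\,\Gamma^\C(a-\lambda|a+\ov\lambda)\,
\Gamma^\C(b+\lambda|b-\ov\lambda)\bigr| .
\end{equation}
Put $\Psi_\lambda=|A(\lambda)|^{-1}|z|\mu_{a,b}^{1/2}\,\cK(z,\lambda)$. The numbers
$a\pm\lambda$, $b\pm\lambda$ are not integers, so the hypergeometric equation has
irreducible monodromy. By Schur's lemma, every single-valued solution of
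\eqref{eq:sys} is a multiple of $\Psi_\lambda$.

We use the theorem on expansions in generalized eigenvectors
\cite[Ch.~15]{BSU}. It says that a normal operator preserving the nuclear space
$\cD(\dot X)$, together with its adjoint, is diagonalized by pairing with joint
distributional eigenfunctions, which are linearly independent at almost every
point of the spectrum. The spectral measure of $N$ has no atoms, so the countable
set $\xi=0$ can be ignored. Hence there is a measure $\rho$ on $\Lambda_+$ such
that $u\mapsto\la u,\Psi_\lambda\ra$ is unitary onto $L^2(\Lambda_+,\rho)$ and
takes $N$ to multiplication by $-\lambda^2$. Since $\Psi_\lambda$ is nonzero and
continuous in $\lambda$, the measure $\rho$ is locally finite. It remains to find
it.

Let $g\in\cD(\C^\times)$, $g_T(z)=g(z/T)$ and $\wh g(\lambda)=\la g,e_\lambda\ra$.
Conjugate $N$ and $N^*$ by the dilation $g\mapsto g_T$. As $T\to\infty$, the
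conjugated operators converge to $-\theta^2$ and $-\ov\theta^{\,2}$ on their
common core $\cD(\C^\times)$. All these operators are normal with spectrum in
$\Sigma$. So their resolvents at a point outside $\Sigma$ converge strongly,
together with the adjoints. By the Stone--Weierstrass theorem, for
$h\in C_c(\C)$,
\begin{equation}\label{eq:lim1}
\la h(N)g_T,g_T\ra\to\frac1{4\pi^2}\int_{\Lambda_+}h(-\lambda^2)
\bigl(|\wh g(\lambda)|^2+|\wh g(-\lambda)|^2\bigr)\,d\lambda .
\end{equation}
Choose $h$ such that $h(-\lambda^2)$ has compact support in $\Lambda_+$. The
left-hand side equals
$$
\int_{\Lambda_+}h(-\lambda^2)\,
\bigl|c_1T^{-i\xi}\,\wh g(\lambda)+c_2T^{i\xi}\,\wh g(-\lambda)\bigr|^2d\rho(\lambda)+o(1),
$$
where $c_1$, $c_2$ depend only on $\lambda$ and have modulus $1$. Averaging over
$\ln T$ in a long interval removes the cross terms. So the limit is also equal to
$\int h(-\lambda^2)(|\wh g(\lambda)|^2+|\wh g(-\lambda)|^2)\,d\rho$. Since $h$ and
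$g$ are arbitrary, comparison with \eqref{eq:lim1} gives
$d\rho=d\lambda/4\pi^2$. Together with \eqref{eq:A}, this proves Theorem
\ref{th:planch}.\hfill$\square$

\end{document}
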